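# Learning Blackwell-Optimal Policies: Dampened Q-Learning and Turn-Based Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A policy is Blackwell optimal if it is optimal for all discount factors close enough to 1. We show that Q-learning finds such policies in every finite Markov decision process and turn-based stochastic game, without a model and without restarts. It suffices to let the discount factor tend to 1 slowly, which turns the algorithm into a dampened Mann iteration. We first prove that the value iteration of Hordijk and Tijms, known to optimize the mean payoff, eventually selects only Blackwell-optimal actions. For sampled updates with polynomial parameters, we determine exactly which orders of optimality survive the noise. Finally, logarithmic schedules work for all games and for arbitrary orders of updates. The probability of error after $n$ sweeps can be made smaller than $e^{-\varepsilon_n n}$ for any prescribed $\varepsilon_n\to0$, whereas no learner, model-based or not, achieves exponential decay on all instances.

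## 1 Introduction

This paper addresses the problem of learning a Blackwell-optimal policy of a Markov decision process (MDP), or of a turn-based stochastic game, from sampled transitions and without building a model. Such a policy is optimal for every discount factor sufficiently close to 1 [4]. It optimizes the mean payoff, then the bias, and so on through Veinott's hierarchy of sensitive criteria [21]. The problem is hard because these criteria break exact ties. Estimates obtained from samples do not reproduce such ties, and an arbitrarily small perturbation of the model can change the answer.

The search for a model-free method goes back at least to Mahadevan [17], who proposed one without a convergence proof. Later proposals such as [8] aim at bias optimality. Convergence theorems for average-reward Q-learning concern the mean payoff [1,22], also when the discount factor is allowed to grow [14]. Recently, Yu and Heidt [24] treated multichain MDPs by a hierarchical decomposition, with one variant adding a phase of Q-learning at a fixed discount factor.

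The strongest results for higher orders are model-based. Boone and Gaujal [5] identify Blackwell-optimal policies when transitions are deterministic. Boone and Tuynman [6] give, for each order, a learner with vanishing probability of error, and show that a stopping rule cannot exist in general. A sufficiently large discount factor can be computed from the bit size of the model [12], but a learner does not know this size. One can also restart a discounted learner with ever larger discount factors and accuracies, as Le et al. [15] do for the mean payoff. To our knowledge, it has remained open whether an incremental scheme such as Q-learning [23] can reach Blackwell optimality, and at what statistical price.

Our starting point is the dampened Mann iteration of Baldan, Gurke, König and Wittbold [3], which builds on [2]:

$$x_{n+1}=(1-\beta_n)\big(x_n+\alpha'_n(f_n(x_n)-x_n)\big).\tag{1}$$

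Here the $f_n$ approximate a monotone non-expansive function. The idea of [3] is to choose the dampening $\beta_n$ non-summable, so that errors are forgotten, but negligible compared with the learning rate $\alpha'_n$. Components can then be updated chaotically, with progress measured by complete sweeps. In [3] this serves to compute least fixpoints.

We use the same mechanism for a different purpose. The Bellman operator of a mean-payoff game usually has no fixpoint, and the iterates may diverge. However, the ratio $\beta_n/\alpha'_n$ acts as a discount rate, and its successive powers weight the successive criteria of the hierarchy. If the errors of the iteration are small compared with these powers, then comparing entries of one table breaks all ties correctly.

Convergence of values is not enough for this. For instance, the canonical dampening $\beta_n=1/n$ selects wrong actions even without noise. We need expansions of the iterates to arbitrary order, and a noise analysis that distinguishes transitions that change the mean payoff from those that do not.

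In summary, the contributions are as follows.

- Value iteration with discount factors $1-n^{-v}$, $0<v<1$, eventually selects only Blackwell-optimal actions.
- Synchronous Q-learning with step sizes $n^{-u}$ and discount factors $1-n^{-v}$, $u+v<1$, resolves the criterion of order $k$ in all games if and only if $2v(k+1)<u$.
- With logarithmic schedules, Q-learning is eventually Blackwell optimal in every game, under chaotic updates and along a single exploring trajectory.
- Its probability of error can be brought arbitrarily close to exponential decay, which is the best possible for any learner.

Full proofs are given in the appendix.

## 2 Preliminaries and Notation

We write $\|\cdot\|$ for the supremum norm. For sequences, $a_n\sim b_n$ means $a_n/b_n\to1$, and $a_n\asymp b_n$ means that the ratio eventually lies between two positive constants. Constants may depend on the game, the parameters and the initial vector. In almost sure statements they may also depend on the sample path.

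**Definition 2.1 (Game).** A *game* has a finite set of states $S=S_{\max}\uplus S_{\min}$ and finite non-empty action sets $A(s)$. Each pair $i\in I=\{(s,a)\mid a\in A(s)\}$ carries a distribution of a reward $R\in[-1,1]$ and a successor $S'\in S$. We put $r(i)=\mathbb E R$ and $P(i,s)=\mathbb P(S'=s)$, and write $N=|S|$ and $d=|I|$. The game is an *MDP* if $S_{\min}=\emptyset$.

No assumption is made on recurrence or periodicity. For $x\in\mathbb R^I$, let $Jx(s)$ be $\max_a x(s,a)$ if $s\in S_{\max}$ and $\min_a x(s,a)$ otherwise. An action attaining this optimum is *greedy* for $x$. A *policy* fixes an action in every state, for both players.

For a *discount rate* $\lambda\in(0,1]$, write $\gamma=1-\lambda$ and
$$F_\lambda(x)=r+\gamma PJx .$$
This is a $\gamma$-contraction, and its fixpoint $Q_\lambda$ satisfies $\|Q_\lambda\|\le1/\lambda$. A policy is optimal in the discounted game from every state if and only if it is greedy for $Q_\lambda$ [19]. It is *Blackwell optimal* if this holds for all small $\lambda$.

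*Orders of actions.* The following facts are classical [4,16,18].

**Lemma 2.2 (Laurent expansion).** *There is a Blackwell-optimal policy $\pi$. Put $(\Pi x)(i)=\sum_sP(i,s)x(s,\pi(s))$ and $\rho=\lambda/\gamma$. For small $\lambda$ we have $\gamma Q_\lambda=\sum_{j\ge-1}\rho^jy_j$, where $\|y_{-1}\|\le1$ and*
$$\Pi y_{-1}=y_{-1},\qquad \Pi y_0=y_0+y_{-1}-r,\qquad \Pi y_j=y_j+y_{j-1}\quad(j\ge1).\tag{2}$$

We fix $\pi$ and the $y_j$ from now on.

**Definition 2.3 (Order).** The *order* of $(s,a)$ is the least $k$ with $y_k(s,a)\ne y_k(s,\pi(s))$, or $\infty$ if there is none. A vector $x$ is *correct* if all actions greedy for $x$ have infinite order.

An action of finite order $k$ thus has $|Q_\lambda(s,a)-JQ_\lambda(s)|\asymp\lambda^k$ as $\lambda\to0$. Actions of infinite order are greedy for $Q_\lambda$ for all small $\lambda$. Hence $x$ is correct exactly when every policy greedy for $x$ is Blackwell optimal.

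**Lemma 2.4.** *Finite orders are at most $N-1$. Consequently, for all small $\lambda$, every $x$ with $\|x-Q_\lambda\|\le\lambda^N$ is correct.*

*Dampened Q-learning.* Let $(\mathcal F_t)$ be the filtration of a run. At step $t$, the learner chooses $\mathcal F_t$-measurable step sizes $\alpha_t(i)\in[0,1]$ and a discount rate $\lambda_t\in(0,1]$. For each $i$ with $\alpha_t(i)>0$ it receives a sample $(R_t(i),S'_t(i))$, whose law given $\mathcal F_t$ is the distribution attached to $i$.

**Definition 2.5 (Dampened Q-learning).** Starting from any $x_1\in\mathbb R^I$, and with $\gamma_t=1-\lambda_t$, let
$$x_{t+1}(i)=(1-\alpha_t(i))\,x_t(i)+\alpha_t(i)\big(R_t(i)+\gamma_t\,Jx_t(S'_t(i))\big).\tag{3}$$

This is Watkins' rule with a varying discount factor. For $\gamma_t>0$ it is also a componentwise instance of (1), with
$$\beta=\alpha\lambda,\qquad \alpha'=\frac{\alpha\gamma}{1-\beta},\qquad f(x)=\frac R\gamma+Jx(S').$$
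The condition $\beta/\alpha'\to0$ of [3] becomes $\lambda_t\to0$. By induction,
$$\|x_1\|\le1/\lambda\ \text{ and }\ \lambda_t\ge\lambda\text{ for all }t<T\quad\Longrightarrow\quad\|x_T\|\le1/\lambda.\tag{4}$$

## 3 Dampening and Blackwell Optimality

We begin in §3.1 with a known game. In §3.2 the expectations are replaced by single samples, and in §3.3 the components are updated in an arbitrary order.

### 3.1 Schemes With Exact Updates

In this subsection and the next, all pairs are updated at every step, with
$$\alpha_n=n^{-u},\qquad\lambda_n=n^{-v},\qquad u\ge0,\quad v>0,\quad u+v<1.\tag{5}$$

**Main Theorem 3.1 (Exact Case).** *Assume (5). In every game and for every $x_1$, the iterates*
$$x_{n+1}=(1-\alpha_n)x_n+\alpha_nF_{\lambda_n}(x_n)$$
*are correct for all large $n$.*

*Proof sketch.* The iterates lag behind $Q_{\lambda_n}$, and the lag can exceed the gaps to be detected. We therefore compare them with a different sequence, $\sum_jc_j(n)y_j$, whose scalar coefficients are chosen to solve the iteration to high order. They satisfy $c_j(n)\sim\lambda_n^j$. So the lag changes the weights of the criteria, but not their ranking. ∎

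For $u=0$ this is the iteration of Hordijk and Tijms [13], who analysed it for the mean payoff in MDPs whose optimal mean payoff does not depend on the state. Successive approximation schemes for higher orders were given in [10], with a system of nested recursions. Theorem 3.1 shows that one recursion already handles all orders.

The boundary case $u=0$, $v=1$ corresponds to the canonical scheme of [3], and it fails.

**Example 3.2.** Consider a deterministic MDP with a single choice, between the reward streams
$$A=(\tfrac12,-1,1,-1,1,\dots)\qquad\text{and}\qquad B=(\tfrac18,-\tfrac18,0,0,\dots).$$
Their discounted values are $\lambda/(4-2\lambda)$ and $\lambda/8$, so only $A$ is Blackwell optimal. With $\alpha_n=1$ and $\lambda_n=1/n$, the vector $x_{n+1}$ evaluates a stream $(r_t)$ as $\sum_{t<n}(1-t/n)r_t$. For even $n$ this gives $0$ for $A$ and $1/(8n)$ for $B$.

### 3.2 Working with Samples

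With one sample per pair and step, noise limits the orders that can be resolved. The limit can be determined exactly.

**Main Theorem 3.3 (Sampled Case).** *Run (3) with parameters (5), where $u>0$, and let $k\ge0$.*

1. *If $2v(k+1)<u$, then in every game, almost surely, no action of order at most $k$ is greedy for $x_n$ for large $n$.*
2. *If $2v(k+1)\ge u$, there is an MDP in which, starting from $x_1=0$, an action of order $k$ is the only greedy action at its state with probability bounded away from $0$ as $n\to\infty$.*

*Proof sketch.* A sample can fluctuate by $1/\lambda$. Averaging reduces this to $\sqrt\alpha/\lambda$, and the usual contraction argument loses another factor $1/\lambda$. We avoid this loss as follows. Large fluctuations occur only at pairs whose successors have different mean payoffs. Along actions of order at least $0$ the mean payoff is a bounded martingale, so its square bounds the expected number of visits to such pairs. The total error is therefore about $\sqrt\alpha/\lambda$, to be compared with the gap $\lambda^k$. A single lottery between two absorbing states produces an error of this size. ∎

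Recall that a policy of an MDP is *$k$-discount optimal* if it loses $o(\lambda^k)$ against the optimal discounted value [21]. The cases $k=-1$ and $k=0$ are mean-payoff and bias optimality.

**Corollary 3.4.** *In the setting of Theorem 3.3, the following hold almost surely for large $n$. If $2vN<u$, then $x_n$ is correct. If the game is an MDP and $2v(k+2)<u$ for some $k\ge-1$, then every policy greedy for $x_n$ is $k$-discount optimal.*

### 3.3 Chaotic Dampened Q-Learning

By Theorem 3.3, no schedule of the form (5) serves all games. We now slow down the discount rate, and at the same time allow an arbitrary order of updates.

Suppose that the pairs to be sampled are chosen in any way, possibly depending on the past, and that almost surely each pair is chosen infinitely often. As in [3], we divide the run into *sweeps*. Sweep 1 starts at $t_1=1$. Sweep $n+1$ starts at the first time $t_{n+1}$ such that every pair has been sampled in $[t_n,t_{n+1})$.

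**Definition 3.5 (Slow scheme).** Let $L_n\ge3$ be non-decreasing and unbounded, with $L_n/n^{1/3}$ non-increasing. During sweep $n$, the *slow scheme* for $(L_n)$ uses the discount rate $1/\ln L_n$. The $j$-th sample of a pair within this sweep receives the step size $\min(1,L_n/n)/j$.

An example is $L_n=3n^{1/3}$. Besides its table, the learner stores only the sweep number and one counter per pair.

**Main Theorem 3.6 (Chaotic Case).** *For every slow scheme, every game and every $x_1$, there is an $n_0$, independent of the order of updates, such that*
$$\mathbb P\big(x_t\text{ is not correct for some }t\in[t_n,t_{n+1}]\big)\le\exp(-n/L_n^2)\qquad\text{for all }n\ge n_0 .$$
*In particular, almost surely $x_t$ is correct for all large $t$.*

*Proof sketch.* We look back over about $n/\sqrt{L_n}$ sweeps. This window is long enough for the dampening to erase the past. It is also short enough for the accumulated noise and the change of the discount rate to be smaller than every power of $\lambda$. Lemma 2.4 then applies. ∎

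## 4 Applications to Reinforcement Learning

### 4.1 Learning Along a Single Trajectory

If pairs are visited reasonably often, sweeps need not be counted.

**Theorem 4.1 (Global clock).** *Let $0<u<1$. Run (3) with $\lambda_t=1/\ln(t+2)$ and with step size $t^{-u}$ for the pairs sampled at time $t$. Assume that for some $0<c<\min(u,1-u)$, almost surely, every pair is sampled in $[t,t+t^c)$ for all large $t$. Then almost surely $x_t$ is correct for all large $t$.*

An MDP is *communicating* if every state can be reached from every other under some policy.

**Corollary 4.2.** *In a communicating MDP, let an agent update the pair it has just played, with the parameters of Theorem 4.1. At time $t$ it explores with probability $1/\ln(t+2)$ by choosing an action uniformly, and otherwise it acts greedily. Almost surely, from some time on, every policy that is greedy for its table is Blackwell optimal.*

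**Remark 4.3.** Our results also supply strategies for the games with non-negative total reward whose values are computed in [3]. Greedy choices for the least fixpoint need not be optimal there, since a loop without reward can tie with an exit. A Blackwell-optimal policy is optimal. Indeed, by monotone convergence the total reward of any pair of strategies is the supremum of its discounted rewards. Hence the maximizer's part of the policy secures at least $\sup_\lambda JQ_\lambda$, and the minimizer's part concedes at most this value.

### 4.2 Optimal Error Probabilities

A *learner* is any procedure that, given $n$, draws at most $n$ samples from adaptively chosen pairs and outputs a policy. It may be randomized and may store all its samples.

**Theorem 4.4 (Error probabilities).**

1. *For every positive sequence $\varepsilon_n\to0$ there is a slow scheme with the following property. In every game, if all pairs are sampled at each step, then $\mathbb P(x_n\text{ is not correct})\le e^{-\varepsilon_nn}$ for all large $n$.*
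2. *Suppose that a learner outputs a Blackwell-optimal policy with probability tending to 1 in every two-state MDP. Then in some two-state MDP its probability of error $p_n$ satisfies $\frac1n\ln p_n\to0$.*

The first $n$ steps in part 1 use $dn$ samples. Since $(\varepsilon_n)$ is arbitrary, the factor $d$ is immaterial. Thus every subexponential error rate is attained by Q-learning with one table, and storing the model does not yield an exponential one.

## 5 Conclusion

Increasing discount factors have been used in dynamic programming since at least [13], and in Q-learning in [14], to approximate mean payoffs. The dampened iterations of [2,3] use a related device to select least fixpoints. We have shown that it selects much more: with suitable parameters it breaks ties according to the entire Blackwell hierarchy, for both players, from single samples.

Several of our tools are standard. The Laurent expansion is due to Miller and Veinott [18]. Subtracting an averaged noise process and contracting sweep by sweep follows Tsitsiklis [20] and Even-Dar and Mansour [9]. The lower bound in Theorem 4.4 is a change of measure as in [11]. The ingredients specific to this paper are the approximate solution in Lemma B.2 and the weighted error bound behind the threshold in Theorem 3.3.

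Our guarantees are asymptotic. The time from which they hold depends on the game and, in view of [6], cannot in general be certified from the data. The exact threshold is proved only for synchronous updates, and it would be interesting to determine it for chaotic ones.

## A Proofs for Section 2

**Proof of Lemma 2.2.** For a policy $\pi$ with associated matrix $\Pi$, the vector $Q^\pi_\lambda=(\mathrm{Id}-\gamma\Pi)^{-1}r$ is rational in $\lambda$. The policy is greedy for $Q_\lambda$ if and only if it is greedy for $Q_\lambda^\pi$, and in that case the two vectors agree. This is a finite set of sign conditions on rational functions, so its truth value is constant for small $\lambda$. Since there are finitely many policies and one of them is optimal for each $\lambda$, some $\pi$ is Blackwell optimal.

For this $\pi$ and small $\lambda$ we have $((1+\rho)\mathrm{Id}-\Pi)\,\gamma Q_\lambda=r$ and $\|\gamma Q_\lambda\|\le1/\rho$. Hence $\gamma Q_\lambda$ is rational in $\rho$, with at most a simple pole at $0$, and $\|y_{-1}\|\le1$. Comparing coefficients gives (2). ∎

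**Proof of Lemma 2.4.** Let $P^\pi$ and $r^\pi$ consist of the rows of $P$ and $r$ selected by $\pi$. For small $\lambda$,
$$\gamma JQ_\lambda=((1+\rho)\mathrm{Id}-P^\pi)^{-1}r^\pi .$$
By Cramer's rule, the entries are polynomials in $\rho$ of degree at most $N-1$, divided by the determinant $D(\rho)$. This determinant has degree $N$ and vanishes at $0$. Since $Q_\lambda=r+P\gamma JQ_\lambda$, each difference $Q_\lambda(s,a)-Q_\lambda(s,\pi(s))$ is a polynomial of degree at most $N$ divided by $D(\rho)$. If it is not identically zero, its order at $0$ is at most $N-1$. For small $\lambda$, all such gaps therefore exceed $2\lambda^N$. ∎

## B Proofs for Section 3

### B.1 Exact Updates

We use a form of Chung's lemma [7].

**Lemma B.1.** *Let $0\le c<1$ and $\mu\in\mathbb R$. If $e_n\ge0$ and $e_{n+1}\le(1-n^{-c})e_n+Cn^{\mu-c}$ for large $n$, then $e_n=O(n^\mu)$.*

*Proof.* For large $n$,
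$$(n+1)^\mu\ge n^\mu(1-|\mu|/n)\ge n^\mu(1-n^{-c}/2).\tag{6}$$
Hence a bound $e_n\le En^\mu$ with $E\ge2C$ propagates by induction. ∎

**Lemma B.2 (Approximate solution).** *Assume (5) and let $K\ge N$. There are scalars $c_j(n)\sim n^{-jv}$ such that $\tilde x_n=\sum_{j=-1}^Kc_j(n)y_j$ has the following properties.*

1. *For large $n$, the policy $\pi$ is greedy for $\tilde x_n$. If $(s,a)$ has finite order $k$, then $|\tilde x_n(s,a)-J\tilde x_n(s)|\asymp n^{-kv}$.*
2. *$\tilde x_{n+1}=(1-\alpha_n)\tilde x_n+\alpha_nF_{\lambda_n}(\tilde x_n)+O(\alpha_n\lambda_n^{K+1})$.*

*Proof.* For $n\ge2$ put $c_0(n)=1/\gamma_n$. We require
$$c_j(n+1)=(1-\alpha_n\lambda_n)c_j(n)+\alpha_n\gamma_nc_{j+1}(n)\qquad(j\ge-1).\tag{7}$$

For $j=-1$, we read (7) as the recursion $c_{-1}(n+1)=(1-\alpha_n\lambda_n)c_{-1}(n)+\alpha_n$, started at $c_{-1}(1)=0$. The quantity $e_n=|c_{-1}(n)-n^v|$ satisfies
$$e_{n+1}\le(1-n^{-u-v})e_n+O(n^{v-1}).$$
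Lemma B.1 gives $e_n=O(n^{v-1+u+v})=o(n^v)$.

For $j\ge0$, we read (7) as the definition of $c_{j+1}$. With $\Delta c(n)=c(n+1)-c(n)$, it says
$$c_{j+1}=\gamma_n^{-1}\big(\lambda_nc_j+\alpha_n^{-1}\Delta c_j\big).$$
Let $\mathcal S(\mu)$ be the class of sequences with $\Delta^lc(n)=O(n^{-\mu-l})$ for all $l\ge0$. The operator $\Delta$ maps $\mathcal S(\mu)$ into $\mathcal S(\mu+1)$, and the discrete Leibniz rule gives $\mathcal S(\mu)\mathcal S(\mu')\subseteq\mathcal S(\mu+\mu')$. Bounding derivatives shows that $n^{-\mu}\in\mathcal S(\mu)$ and $1/\gamma_n\in\mathcal S(0)$.

Suppose that $c_j\in\mathcal S(jv)$ and $c_j(n)\sim n^{-jv}$, as is the case for $j=0$. Then $\alpha_n^{-1}\Delta c_j\in\mathcal S(jv+1-u)$, and $1-u>v$. Therefore $c_{j+1}\in\mathcal S((j+1)v)$ and $c_{j+1}(n)\sim n^{-(j+1)v}$.

If $(s,a)$ has finite order $k$, then $k<K$ and
$$\tilde x_n(s,a)-\tilde x_n(s,\pi(s))\sim n^{-kv}\big(y_k(s,a)-y_k(s,\pi(s))\big).$$
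This has the same sign as the corresponding difference for $Q_\lambda$ with small $\lambda$. For infinite order the difference is zero. This proves 1.

For large $n$ we thus have $PJ\tilde x_n=\Pi\tilde x_n$. By (2) and $\gamma_nc_0(n)=1$,
$$F_{\lambda_n}(\tilde x_n)=\gamma_n\tilde x_n+\gamma_n\sum_{j=-1}^{K-1}c_{j+1}(n)y_j .$$
Together with (7), this yields
$$(1-\alpha_n)\tilde x_n+\alpha_nF_{\lambda_n}(\tilde x_n)=\tilde x_{n+1}-\alpha_n\gamma_nc_{K+1}(n)y_K,$$
which proves 2. ∎

**Proof of Theorem 3.1.** Step $n$ of the iteration is a $(1-\alpha_n\lambda_n)$-contraction. By Lemma B.2(2),
$$\|x_{n+1}-\tilde x_{n+1}\|\le(1-\alpha_n\lambda_n)\|x_n-\tilde x_n\|+O(\alpha_n\lambda_n^{K+1}).$$
Lemma B.1 gives
$$\|x_n-\tilde x_n\|=O(n^{-Kv}).\tag{8}$$
Finite orders are smaller than $K$, so this error is negligible compared with the gaps in Lemma B.2(1). ∎

### B.2 Sampled Updates

For a sampled pair $i$, define the noise
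$$\xi_t(i)=R_t(i)+\gamma_tJx_t(S'_t(i))-F_{\lambda_t}(x_t)(i),$$
and put $\xi_t(i)=0$ for the other pairs. Then $\mathbb E[\xi_t(i)\mid\mathcal F_t]=0$.

**Lemma B.3 (Averaged noise).** *Let $0<u<1$ and let $(\xi_n)$ be real martingale differences with $|\xi_n|\le b_n$. Assume that $b_n$ is $\mathcal F_n$-measurable and that $b_n=O(n^m)$ almost surely. Let $W_{n+1}=(1-n^{-u})W_n+n^{-u}\xi_n$, started at $0$. Then for every $\varepsilon>0$, almost surely $W_n=O(n^{m-u/2+\varepsilon})$.*

*Proof.* For $C\in\mathbb N$, replace $\xi_n$ by $\xi_n\mathbf 1\{b_n\le Cn^m\}$. Almost every path is unchanged for some $C$, so we may assume $|\xi_n|\le Cn^m$.

Write $W_n=\sum_{j<n}w_{j,n}\xi_j$ with deterministic weights, and put $V_n=C^2\sum_{j<n}w_{j,n}^2j^{2m}$. Then $V_{n+1}\le(1-n^{-u})V_n+C^2n^{2m-2u}$, so $V_n=O(n^{2m-u})$ by Lemma B.1. Azuma's inequality bounds the probability of $|W_n|>n^{m-u/2+\varepsilon}$ by $2\exp(-c'n^{2\varepsilon})$ for some $c'>0$. The Borel–Cantelli lemma concludes the proof. ∎

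**Proof of Theorem 3.3(1).** Put $\delta=u/2-v$. The hypothesis says that $\delta>kv\ge0$. Fix $K\ge N$ with $Kv\ge1$, and let $e_n=x_n-\tilde x_n$ for $n\ge2$. We show that almost surely
$$\|e_n\|=O(n^{-\delta+\varepsilon})\qquad\text{for every }\varepsilon>0.\tag{9}$$
By Lemma B.2(1), this implies the statement.

*Step 1: a weight function.* Let $g(s)=y_{-1}(s,\pi(s))$, so that $|g|\le1$. By (2), $Pg=y_{-1}$. In particular, $Pg(s,a)=g(s)$ whenever $(s,a)$ has order at least $0$.

Let $\mathrm{Var}_i$ be the variance of $g$ under $P(i,\cdot)$. Put $\chi(i)=1$ if $\mathrm{Var}_i>0$ and $\chi(i)=0$ otherwise. Choose $\Lambda\ge1$ with $\Lambda\mathrm{Var}_i\ge\chi(i)$ for all $i$, and set
$$\Psi=\Lambda(2-g^2),\qquad\psi=P\Psi\ge1 .$$
If $(s,a)$ has order at least $0$, then $\psi(s,a)=\Psi(s)-\Lambda\mathrm{Var}_{(s,a)}$. Hence
$$\psi(s,a)+\chi(s,a)\le\Psi(s).\tag{10}$$

*Step 2: separating the noise.* We have $J\tilde x_n=c_{-1}(n)g+O(1)$, and $J$ is non-expansive. Therefore
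$$|\xi_n(i)|\le C\big(1+\|e_n\|+\chi(i)n^v\big).\tag{11}$$
Let $W_2=0$ and $W_{n+1}=(1-\alpha_n)W_n+\alpha_n\xi_n$, and put $z_n=e_n-W_n$. By Lemma B.2(2),
$$z_{n+1}=(1-\alpha_n)z_n+\alpha_n\gamma_nP(Jx_n-J\tilde x_n)+O(\alpha_n\lambda_n^{K+1}).\tag{12}$$

*Step 3: improving an error bound.* Suppose that $\|e_n\|=O(n^m)$ almost surely, where $0\le m\le v$. Let $\varepsilon>0$ and $\mu=m-\delta+\varepsilon$. We claim that $\|e_n\|=O(n^\mu)$ almost surely. Note that $\lambda_n^K\le1/n\le n^\mu$.

First let $m=v$. By (11) and Lemma B.3, $\|W_n\|=O(n^{v-u/2+\varepsilon})=O(\lambda_nn^\mu)$. So (12) gives
$$\|z_{n+1}\|\le(1-\alpha_n\lambda_n)\|z_n\|+O(\alpha_n\lambda_nn^\mu),$$
and the claim follows from Lemma B.1.

Now let $m<v$. Apply Lemma B.3 with exponent $m$ to the pairs with $\chi(i)=0$, and with exponent $v$ to the others. It gives an almost surely finite $D$ with
$$|W_n(i)|\le Dn^\mu\big(\lambda_n+\chi(i)\big).$$
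Since $\|e_n\|=o(n^v)$, Lemma B.2(1) shows that for large $n$ no action of order $-1$ is greedy for $x_n$ or $\tilde x_n$. Thus $|Jx_n(s)-J\tilde x_n(s)|$ is at most the maximum of $|e_n(s,a)|$ over the actions of order at least $0$.

Suppose that $|z_n|\le En^\mu\psi$ pointwise, where $E\ge D$. By (10),
$$|Jx_n-J\tilde x_n|\le En^\mu\Psi+Dn^\mu\lambda_n .$$
Insert this into (12) and use $P\Psi=\psi$. With $C'$ the constant in the error term of (12), we obtain
$$|z_{n+1}|\le(1-\alpha_n\lambda_n)En^\mu\psi+(D+C')\alpha_n\lambda_nn^\mu .$$
If $E\ge2(D+C')$, the right-hand side is at most $(1-\alpha_n\lambda_n/2)En^\mu\psi$. By (6), this is at most $E(n+1)^\mu\psi$ for large $n$. Starting the induction at a large $n$ with a large enough $E$ gives $\|z_n\|=O(n^\mu)$, and the claim follows.

*Step 4: conclusion.* By (4), the hypothesis of Step 3 holds for $m=v$. Applying Step 3 with $\varepsilon=\delta/2$ replaces $m$ by $\max(0,m-\delta/2)$. After finitely many applications we reach $m=0$, and one more gives (9). ∎

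**Proof of Theorem 3.3(2).** The MDP has one state $s$ with a choice, between actions $A$ and $B$.

- Action $A$ starts a deterministic path whose rewards are the coefficients of the polynomial $2^{-k}(1-z)^k$, followed by an absorbing state with reward $0$.
- Action $B$ pays $0$ and moves, with probability $1/2$ each, to an absorbing state with reward $1$ or to one with reward $-1$.

Then $Q_\lambda(s,A)=2^{-k}\lambda^k$ and $Q_\lambda(s,B)=0$, so $B$ has order $k$.

The entry $x_n(s,A)$ is deterministic and agrees with that of the exact iteration. Since $y_j(s,A)=0$ for $j<k$, the estimate (8) with $K\ge\max(N,k)$ gives $|x_n(s,A)|\le Cn^{-kv}$.

The entries of the two absorbing states reached by $B$ are $\pm c_{-1}(n)$. Hence
$$x_n(s,B)=\sum_{j<n}w_{j,n}\,\omega_j,\qquad w_{j,n}=\alpha_j\gamma_jc_{-1}(j)\prod_{l=j+1}^{n-1}(1-\alpha_l),$$
with independent uniform signs $\omega_j$. For the last $\lfloor n^u\rfloor$ indices we have $w_{j,n}\asymp n^{v-u}$ uniformly. The sum over these indices has standard deviation $\asymp n^{v-u/2}$, and $v-u/2\ge-kv$ by hypothesis. By Lyapunov's central limit theorem, this sum exceeds $Cn^{-kv}$ with probability bounded away from $0$. The remaining sum is independent of it and symmetric, so it is non-negative with probability at least $1/2$. ∎

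**Proof of Corollary 3.4.** The first statement follows from Theorem 3.3(1) with order $N-1$ and Lemma 2.4. For the second, apply the theorem with order $k+1$. A greedy policy $\pi'$ then uses only actions whose gap in $Q_\lambda$ is $O(\lambda^{k+2})$. Its loss is $(\mathrm{Id}-\gamma P^{\pi'})^{-1}$ applied to the vector of these gaps, which is $O(\lambda^{k+1})$. ∎

### B.3 Chaotic Updates

Call an interval of steps an *$\alpha$-cover* if every pair receives a step size of at least $\alpha$ at some time in it.

**Lemma B.4 (Window estimate).** *Let $\sigma\le\tau$ be finite stopping times. Let $0<\lambda\le\lambda'\le1$ and $V>0$ be constants such that $\|x_1\|\le1/\lambda$ and*

- *$\lambda_t\ge\lambda$ for $t<\tau$, and $\lambda_t\le\lambda'$ for $\sigma\le t<\tau$;*
- *$\sum_{\sigma\le t<\tau}\alpha_t(i)^2\le V$ for every $i$.*

*Then, outside an event of probability at most $2d\exp(-\lambda^{2N+4}/(32V))$, the following holds. Whenever $t\le\tau$ and $[\sigma,t)$ contains $m$ disjoint $\alpha$-covers,*
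$$\|x_t-Q_\lambda\|\le\frac{\lambda^N}2+\frac2\lambda e^{-m\alpha\lambda}+\frac{\lambda'-\lambda}{\lambda^2}.\tag{13}$$

*Proof.* Put $\gamma=1-\lambda$ and $\nu=\lambda^{N+1}/4$. By (4), the iterates up to time $\tau$ and the sampled targets before time $\tau$ lie in $[-1/\lambda,1/\lambda]$.

Let $M_t(i)=\sum_{\sigma\le l<\min(t,\tau)}\alpha_l(i)\xi_l(i)$. By Hoeffding's lemma, for each real $h$ the process
$$\exp\Big(hM_t(i)-\frac{h^2}{2\lambda^2}\sum_{\sigma\le l<\min(t,\tau)}\alpha_l(i)^2\Big)$$
is a supermartingale. Take $h=\pm\nu\lambda^2/V$ and apply Ville's inequality and a union bound. We obtain $\|M_t\|\le\nu$ for all $t$, outside an event of probability at most $2d\exp(-\nu^2\lambda^2/(2V))$. This is the stated probability, and we work outside this event.

Let $W_\sigma=0$ and $W_{t+1}=(1-\alpha_t)W_t+\alpha_t\xi_t$, componentwise. Then
$$W_{t+1}-M_{t+1}=(1-\alpha_t)(W_t-M_t)-\alpha_tM_t .$$
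Hence $\|W_t-M_t\|\le\nu$ and $\|W_t\|\le2\nu$ on $[\sigma,\tau]$.

The vector $z_t=x_t-Q_\lambda-W_t$ satisfies $z_{t+1}=(1-\alpha_t)z_t+\alpha_tH_t$, where $H_t=F_{\lambda_t}(x_t)-F_\lambda(Q_\lambda)$. We have
$$\|H_t\|\le\gamma\|z_t\|+\lambda B,\qquad B=\frac{2\gamma\nu}\lambda+\frac{\lambda'-\lambda}{\lambda^2}.$$

Suppose that $\|z_l\|\le B+D$ at some time $l$, with $D\ge0$. By induction, $\|z_t\|\le B+D$ and $\|H_t\|\le B+\gamma D$ at all later times in the window. Once a pair $i$ has received a step size of at least $\alpha$, we have $|z_t(i)|\le B+(1-\alpha\lambda)D$. This bound persists, because it is at least $B+\gamma D$. So each $\alpha$-cover multiplies $D$ by $1-\alpha\lambda$.

Initially we may take $D=2/\lambda$. Therefore $\|x_t-Q_\lambda\|\le2\nu+B+\frac2\lambda e^{-m\alpha\lambda}$. Since $2\nu+2\gamma\nu/\lambda=\lambda^N/2$, this is (13). ∎

**Proof of Theorem 3.6.** For large $n$, put
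$$L=L_n,\qquad\lambda=1/\ln L,\qquad\alpha=L/n,\qquad m=\lceil n/\sqrt L\rceil\le n/2 .$$
We apply Lemma B.4 with $\sigma=t_{n-m}$, $\tau=t_{n+1}$ and $\lambda'=1/\ln L_{n-m}$.

For $n-m\le l\le n$ we have $\alpha\le L_l/l\le2\alpha\le1$. So each of these sweeps is an $\alpha$-cover. In each of them, the squared step sizes of a pair sum to at most $(2\alpha)^2\sum_jj^{-2}\le8\alpha^2$. As $m+1\le3n/\sqrt L$, we can take $V=24L^{3/2}/n$. Moreover,
$$m\alpha\lambda\ge\lambda\sqrt L,\qquad\lambda'-\lambda\le\ln\frac{L_n}{L_{n-m}}\le\frac13\ln\frac n{n-m}\le\frac2{\sqrt L}.$$
Since $L=e^{1/\lambda}$, the last two terms of (13) are $o(\lambda^N)$. For $t\in[t_n,t_{n+1}]$, the interval $[\sigma,t)$ contains $m$ complete sweeps. By Lemma 2.4, all these $x_t$ are correct, outside an event of probability at most
$$2d\exp\Big(-\frac n{L^2}\cdot\frac{\sqrt L\,\lambda^{2N+4}}{768}\Big).$$
Both factors in the exponent tend to infinity, so this is at most $\exp(-n/L^2)$ for large $n$. None of the conditions on $n$ involves the order of updates.

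Finally, $n/L_n^2\ge n^{1/3}/L_1^2$. The bounds are therefore summable, and the Borel–Cantelli lemma gives the last statement. ∎

## C Proofs for Section 4

**Proof of Theorem 4.1.** Choose $w$ with $u+c<w<\min(1,2u)$. For large $T$, apply Lemma B.4 with
$$\sigma=T-\lceil T^w\rceil,\qquad\tau=T,\qquad\lambda=\lambda_T,\qquad\lambda'=\lambda_\sigma .$$
We can take $V=O(T^{w-2u})$, and $\lambda'-\lambda=O(T^{w-1})$. Since $\lambda\asymp1/\ln T$, the exceptional probabilities are summable in $T$.

Almost surely, for large $T$ the window contains $m\asymp T^{w-c}$ disjoint $T^{-u}$-covers. Then $mT^{-u}\lambda\asymp T^{w-c-u}/\ln T$, so the last two terms of (13) are $o(\lambda^N)$. Lemma 2.4 and the Borel–Cantelli lemma conclude the proof. ∎

**Proof of Corollary 4.2.** From any state, any other state can be reached along a path of at most $N-1$ transitions of positive probability. Hence, given any history up to time $t$, a fixed pair is played within the next $N$ steps with probability at least $c_0(\ln(t+N+2))^{-N}$, for some constant $c_0>0$. For any $0<c<1$, the probability of missing it throughout $[t,t+t^c)$ is then at most $\exp(-c_1t^c/(\ln t)^N)$ for large $t$ and some $c_1>0$. This is summable, so Theorem 4.1 applies. ∎

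**Proof of Theorem 4.4.** For part 1, let $U_n=\max\big(3,(\sup_{l\ge n}\varepsilon_l)^{-1/2}\big)$. This sequence is non-decreasing and unbounded. Define
$$L_1=3,\qquad L_{n+1}=\min\big(U_{n+1},\,L_n(1+1/n)^{1/3}\big).$$
Then $L_n$ is non-decreasing and $L_n/n^{1/3}$ is non-increasing. The sequence is unbounded, since it either equals $U_n$ infinitely often or eventually grows like $n^{1/3}$. Also $L_n^{-2}\ge U_n^{-2}\ge\varepsilon_n$ for large $n$. When all pairs are sampled at each step we have $t_n=n$, so Theorem 3.6 gives the claim.

For part 2 and $0\le\mu<1$, let $\mathcal M_\mu$ have a state $s$ and an absorbing state with reward $0$. In $s$, the action *stay* loops and pays $\pm1$ with mean $\mu$. The action *leave* pays $1$ and moves to the absorbing state. Only *leave* is Blackwell optimal in $\mathcal M_0$, and only *stay* is Blackwell optimal in $\mathcal M_\mu$ for $\mu>0$.

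Let $E_n$ be the event that the learner outputs *stay*, so that $p_n=\mathbb P_0(E_n)$. The Kullback–Leibler divergence of one sample in $\mathcal M_\mu$ from one in $\mathcal M_0$ is at most $\mu^2$. By the chain rule and the data processing inequality,
$$n\mu^2\ge\mathbb P_\mu(E_n)\ln(1/p_n)-\ln2 .$$
For $\mu>0$ we have $\mathbb P_\mu(E_n)\to1$ by assumption. Hence $\limsup_n\frac1n\ln(1/p_n)\le\mu^2$, and letting $\mu\to0$ proves the claim. ∎
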